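\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\def\d{{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Open descendent potentials in genus $1$ and a commutator identity]{Open descendent potentials in genus $1$\\ and a commutator identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brauer and Buryak solved the open topological recursion relations in genus $1$ and showed that, up to genus $1$, the exponent of an open descendent potential satisfies explicit linear PDEs. We give a short self-contained proof of both results. They follow from a one-line commutator identity, used twice with the spatial variable and the boundary variable exchanged. The argument also gives the converse: the linear PDEs imply the recursion relations.
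\end{abstract}


\maketitle

\section{Introduction}

A {\it descendent potential} collects the intersection numbers of a curve counting theory into a formal power series in variables $t^\alpha_a$, $1\le\alpha\le N$, $a\ge 0$. Its parts $\mcF_0$ and $\mcF_1$ of genus $0$ and~$1$ obey universal PDEs, the {\it topological recursion relations}. Dijkgraaf and Witten~\cite{DW90} used these to express the second derivatives of $\mcF_0$, and also $\mcF_1$, through $N$ basic series $v^1,\ldots,v^N$ and their derivatives.

\medskip

For Riemann surfaces with boundary one has {\it open descendent potentials} $\mcF^o_0,\mcF^o_1,\ldots$, which involve further variables $s_a$, $a\ge 0$. In the first example, due to Pandharipande, Solomon, and Tessler~\cite{PST14}, the exponent of the full open potential solves the linear system attached to the Lax operator of the KdV hierarchy~\cite{Bur16,BT17}.

\medskip

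Brauer and Buryak~\cite{BrB21} showed that, up to genus $1$, such a linear system exists for every solution of the open topological recursion relations. Their paper has two main results. The first~\cite[Theorem~3.2]{BrB21} is the formula
$$
\mcF^o_1=\frac{1}{2}\log\frac{\d^2\mcF^o_0}{\d x\,\d s_0}+G(v^1,\ldots,v^N,\phi),\qquad \phi=\frac{\d\mcF^o_0}{\d x},
$$
where $x$ is the spatial variable and $G$ is the restriction of $\mcF^o_1$ to the small phase space. The second~\cite[Theorem~3.5]{BrB21} says that, for $f=\mcF^o_0+\eps\mcF^o_1$ and each of the variables $\tau=t^\alpha_a,s_a$, the equation
$$
\eps\frac{\d}{\d\tau}e^{f/\eps}=L^\tau e^{f/\eps}
$$
holds to first order in $\eps$, with an explicit differential operator $L^\tau$ in $x$. The proof takes the genus~$0$ theory from earlier papers (for the open part, from~\cite{BB19,ABLR20}), appeals to the uniqueness of a solution of the recursion relations, and checks each theorem by its own computation with third derivatives of~$\mcF^o_0$.

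\medskip

Solutions of the genus $1$ relations have since been constructed by means of a Givental-type action~\cite{ABB22}, from the Gelfand--Dickey hierarchy~\cite{BCT22}, and from Hurwitz spaces~\cite{BL26}. We are not aware of a different proof of the two general theorems.

\medskip

In this paper we prove both of them (Theorems~\ref{theorem:formula} and~\ref{theorem:linear}) directly from the definitions. The main observation is that the recursion relation in genus $1$ and the order $\eps$ part of the linear PDE are equations of the same kind, with $x$ and $s_0$ exchanged. Each involves a vector field that annihilates the derivative of $\mcF^o_0$ in one of these two directions and rescales the other direction. Such a field acts on the logarithm above by its scaling factor (Lemma~\ref{lemma:commutator}), and this fact replaces both computations. A second short lemma (Lemma~\ref{lemma:kernel}) supplies at once the genus~$0$ theory and the uniqueness. No external result is used, and the variables $t^\alpha_a$ and $s_a$ need no separate treatment. In Section~\ref{section:converse} we obtain the converse statement in a few more lines.

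\medskip

Several ingredients are not ours. From~\cite{BrB21} we keep the vector fields $P^\tau$, the comparison on the small phase space, and the order of the two theorems. In the closed theory the fields $P^\tau$ are given by Liu's operator $T$~\cite{Liu02}, and the idea of Lemma~\ref{lemma:kernel} goes back to~\cite{DW90}. Lemma~\ref{lemma:WKB} is the usual first step of the WKB method (cf.~\cite[Lemma~3.4]{BrB21}). Finally, our second use of Lemma~\ref{lemma:commutator} is Van Vleck's classical solution of the transport equation~\cite{VV28}; see Remark~\ref{remark:Van Vleck}.


\section{Descendent potentials in genus $0$}

In this section we write the genus $0$ relations in terms of vector fields and find the series annihilated by these fields.

\subsection{Notation}

Fix $N\ge 1$, a symmetric invertible complex matrix $(\eta_{\alpha\beta})$ of size $N$ with inverse~$(\eta^{\alpha\beta})$, and a nonzero vector $(A^1,\ldots,A^N)\in\mbC^N$. Repeated indices $\alpha,\beta,\gamma,\mu,\nu$ are summed from $1$ to $N$. We work in the ring $R:=\mbC[[t^*_*,s_*]]$ and call its variables {\it times}. The letters $\tau,\sigma,\rho$ stand for arbitrary times, and we put
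$$
(t^\alpha_a)^+:=t^\alpha_{a+1},\qquad (s_a)^+:=s_{a+1},\qquad s:=s_0,\qquad \d_x:=A^\alpha\frac{\d}{\d t^\alpha_0}.
$$
The times of the form $\tau^+$ are the {\it descendent times}, and the locus where they all vanish is the {\it small phase space}. Subscripts $\tau,x,s$ on a series denote derivatives.

\begin{remark}
In~\cite{BrB21} the variable $x$ is introduced by the shift $t^\gamma_0\mapsto t^\gamma_0+A^\gamma x$. This shift commutes with every $\d_\tau$, turns our $\d_x$ into $\frac{\d}{\d x}$, and is undone by setting $x=0$. So the identities below are equivalent to their shifted versions.
\end{remark}

\subsection{The relations in genus $0$}

To shorten formulas we write $F$ for $\mcF_0$ and $S$ for $\mcF^o_0$. For $F\in\mbC[[t^*_*]]$ and $S\in R$ consider the vector fields
$$
P^\tau:=\d_{\tau^+}-F_{\tau t^\mu_0}\,\eta^{\mu\nu}\d_{t^\nu_0}-S_\tau\,\d_s.
$$
The middle term is absent when $\tau=s_a$.

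\begin{definition}
We call $(F,S)$ a {\it pair of descendent potentials in genus $0$} if the string equations and the topological recursion relations hold:
\begin{align}
&F_x=\sum_\tau\tau^+F_\tau+\frac{1}{2}\eta_{\alpha\beta}t^\alpha_0t^\beta_0,&& S_x=\sum_\tau\tau^+S_\tau+s,\label{eq:string}\\
&P^\tau F_{\sigma\rho}=0,&& P^\tau S_\sigma=0\qquad\text{for all $\tau,\sigma,\rho$}.\label{eq:TRR0}
\end{align}
\end{definition}

The definitions in~\cite{BrB21} consist of these equations, two dilaton equations, and one more relation for the second derivatives of $F$. We will not need the additional conditions.

\medskip

From now on such a pair is fixed. Put
$$
v^\alpha:=\eta^{\alpha\mu}F_{t^\mu_0x},\qquad \phi:=S_x.
$$
By~\eqref{eq:string}, these series restrict to $t^\alpha_0$ and $s$ on the small phase space. We can therefore regard~$\mbC[[v^*,\phi]]$ as a subring of $R$. The partial derivatives in this subring are denoted by the subscripts $v^\alpha$ and $\phi$. For $h\in R$ define
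$$
\overline h:=h|_{t^\alpha_a=\delta_{a,0}v^\alpha,\;s_a=\delta_{a,0}\phi}.
$$
It is the unique element of $\mbC[[v^*,\phi]]$ that agrees with $h$ on the small phase space.

\subsection{The common kernel of the vector fields}

\begin{lemma}\label{lemma:kernel}
A series $h\in R$ is annihilated by all the fields $P^\tau$ if and only if $h=\overline h$.
\end{lemma}
\begin{proof}
By~\eqref{eq:TRR0}, the fields $P^\tau$ annihilate $v^\alpha$ and $\phi$, and hence $\overline h$. This proves the ``if'' part. Conversely, suppose that they annihilate $h$ and that $h-\overline h\ne 0$. Grade $R$ by the degree in the descendent times, and let $r$ be the lowest nonzero component of $h-\overline h$. Its degree $d$ is positive. The component of degree $d-1$ of the equation $P^\tau(h-\overline h)=0$ reads $\d_{\tau^+}r=0$. So $r$ contains no descendent time, which contradicts $d>0$.
\end{proof}

Introduce the series
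$$
H^\tau:=\overline{S_\tau}\in\mbC[[v^*,\phi]],\qquad \Omega^{\beta,\tau}:=\eta^{\beta\gamma}\,\overline{F_{t^\gamma_0\tau}}\in\mbC[[v^*]].
$$
By~\eqref{eq:TRR0} and the lemma, the bars can be dropped. Thus
\begin{gather}\label{eq:HJ}
S_\tau=H^\tau(v^*,\phi),\qquad v^\beta_\tau=\d_x\Omega^{\beta,\tau}.
\end{gather}


\section{Descendent potentials in genus $1$}

Here we prove the two theorems of Brauer and Buryak.

\subsection{The commutator identity and the formula in genus $1$}

The series $S_{xs}=\phi_s$ equals~$1$ on the small phase space. Hence $\log S_{xs}\in R$ is defined and vanishes there.

\begin{lemma}\label{lemma:commutator}
Let $(y,z)$ be $(x,s)$ or $(s,x)$. If a vector field $X$ satisfies $XS_y=0$ and $[X,\d_z]=c\,\d_z$ with $c\in R$, then $X\log S_{xs}=c$.
\end{lemma}
\begin{proof}
We have $XS_{xs}=X\d_zS_y=\d_zXS_y+c\,\d_zS_y=c\,S_{xs}$.
\end{proof}

\begin{definition}
A series $W=\mcF^o_1\in R$ is an {\it open descendent potential in genus $1$} if
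\begin{gather}\label{eq:TRR1}
P^\tau W=\frac{1}{2}S_{\tau s}\qquad\text{for all $\tau$}.
\end{gather}
\end{definition}

For $\tau=t^\alpha_a$ and $\tau=s_a$ these are the two families of relations in~\cite[Definition~3.1]{BrB21}.

\begin{theorem}\label{theorem:formula}
The open descendent potentials in genus $1$ are exactly the series
\begin{gather}\label{eq:formula}
W=\frac{1}{2}\log S_{xs}+G,\qquad G\in\mbC[[v^*,\phi]].
\end{gather}
In this formula $G=\overline W$.
\end{theorem}
\begin{proof}
We have $P^\tau S_x=0$ by~\eqref{eq:TRR0}, and $[P^\tau,\d_s]=S_{\tau s}\d_s$ because $F$ does not depend on $s$. Lemma~\ref{lemma:commutator} gives $P^\tau\log S_{xs}=S_{\tau s}$. So~\eqref{eq:TRR1} says that all the fields $P^\tau$ annihilate $W-\frac{1}{2}\log S_{xs}$. By Lemma~\ref{lemma:kernel}, this means that $W-\frac{1}{2}\log S_{xs}=\overline W$. Also,~\eqref{eq:formula} forces $G=\overline W$, since $\overline{\log S_{xs}}=0$.
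\end{proof}

\subsection{Differential operators and their symbols}

Let $K=\sum_{i\ge 0}K^{(i)}\phi^i$ be a series in $\phi$ whose coefficients are differential polynomials in $v^1,\ldots,v^N$, that is, polynomials in $v^*_x,v^*_{xx},\ldots$ over~$\mbC[[v^*]]$. We attach to it the operator
$$
\widehat K:=\sum_{i\ge 0}K^{(i)}(\eps\d_x)^i.
$$
For $f\in R[\eps]$, the expression $e^{-f/\eps}\widehat Ke^{f/\eps}$ stands for $\sum_iK^{(i)}(f_x+\eps\d_x)^i\,1$. As in~\cite{BrB21}, we say that the equation $\eps\d_\tau e^{f/\eps}=Le^{f/\eps}$ holds {\it up to order $\eps$} if
$$
f_\tau=e^{-f/\eps}Le^{f/\eps}+O(\eps^2).
$$

\begin{lemma}\label{lemma:WKB}
For any $W\in R$ and $f=S+\eps W$ we have
$$
e^{-f/\eps}\widehat Ke^{f/\eps}=K+\eps\left(K_\phi W_x+\frac{1}{2}K_{\phi\phi}\phi_x\right)+O(\eps^2).
$$
\end{lemma}
\begin{proof}
The coefficient of $\eps^0$ in $\bigl(\phi+\eps(W_x+\d_x)\bigr)^i\,1$ is $\phi^i$, and that of $\eps^1$ is
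$$
\sum_{k=0}^{i-1}\phi^{i-1-k}(W_x+\d_x)\phi^k=i\phi^{i-1}W_x+\binom{i}{2}\phi^{i-2}\phi_x.
$$
Multiply by $K^{(i)}$ and sum over $i$. The sums converge because $\phi$ has no constant term.
\end{proof}

\subsection{The linear PDEs}

Given $G\in\mbC[[v^*,\phi]]$, define
\begin{gather}\label{eq:operators}
L^\tau:=\widehat{H^\tau}+\eps\widehat{K^\tau},\qquad
K^\tau:=\left(G_\phi H^\tau_{v^\beta}-G_{v^\beta}H^\tau_\phi+\frac{1}{2}H^\tau_{v^\beta\phi}\right)v^\beta_x+G_{v^\beta}\,\d_x\Omega^{\beta,\tau}.
\end{gather}
In the notation of~\cite{BrB21} we have $G=G^o$. For $\tau=t^\alpha_a$ we have $H^\tau=\Gamma^{[0]}_{\alpha,a}$, $\Omega^{\beta,\tau}=\eta^{\beta\gamma}\Omega^{[0]}_{\gamma,0;\alpha,a}$, and $L^\tau=L^{\mathrm{int}}_{\alpha,a}$. For $\tau=s_a$ we have $H^\tau=\Delta^{[0]}_a$, $\Omega^{\beta,\tau}=0$, and $L^\tau=L^{\mathrm{boun}}_a$.

\begin{theorem}\label{theorem:linear}
Let $W$ be an open descendent potential in genus $1$, and let $G=\overline W$. Then $f=S+\eps W$ satisfies, up to order $\eps$, the equations
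\begin{gather}\label{eq:linear}
\eps\d_\tau e^{f/\eps}=L^\tau e^{f/\eps}\qquad\text{for all $\tau$}.
\end{gather}
\end{theorem}
\begin{proof}
Fix $\tau$, omit it from the superscripts, and put $D:=\d_\tau-H_\phi\d_x$. By Lemma~\ref{lemma:WKB}, the order~$\eps^0$ part of~\eqref{eq:linear} is $S_\tau=H$, which is~\eqref{eq:HJ}, and the order $\eps^1$ part is
\begin{gather}\label{eq:transport}
DW=K+\frac{1}{2}H_{\phi\phi}\phi_x.
\end{gather}
Differentiating $S_\tau=H(v^*,S_x)$ with respect to $s$ and to $x$, and using $v^\beta_s=0$, we get
\begin{gather}\label{eq:D}
DS_s=0,\qquad D\phi=H_{v^\beta}v^\beta_x.
\end{gather}
Since $[D,\d_x]=(\d_xH_\phi)\d_x$, Lemma~\ref{lemma:commutator} gives $D\log S_{xs}=\d_xH_\phi$. Applying $D$ to~\eqref{eq:formula}, we obtain
$$
DW=\frac{1}{2}\left(H_{\phi\phi}\phi_x+H_{v^\beta\phi}v^\beta_x\right)+G_\phi H_{v^\beta}v^\beta_x+G_{v^\beta}\left(v^\beta_\tau-H_\phi v^\beta_x\right).
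$$
As $v^\beta_\tau=\d_x\Omega^\beta$, this is~\eqref{eq:transport}.
\end{proof}

\begin{remark}\label{remark:Van Vleck}
The first equation in~\eqref{eq:HJ} is a Hamilton--Jacobi equation whose Hamiltonian does not involve the parameter $s$. The field $D$ is its characteristic field, and~\eqref{eq:transport} is the transport equation. For $G=0$, the operator $L^\tau$ is the Weyl quantization of $H^\tau$ modulo $\eps^2$, and $e^{f/\eps}=\sqrt{S_{xs}}\,e^{S/\eps}$ is Van Vleck's semiclassical wave function~\cite{VV28}.
\end{remark}


\section{The converse statement}\label{section:converse}

For the Gelfand--Dickey hierarchy, Buryak, Clader, and Tessler~\cite[Theorem~1]{BCT22} derived the genus $1$ relations from the linear system by a computation with fractional powers of the Lax operator. For the operators~\eqref{eq:operators} this implication always holds.

\begin{theorem}
Define the operators $L^\tau$ by~\eqref{eq:operators} with an arbitrary $G\in\mbC[[v^*,\phi]]$. If $W\in R$ and $f=S+\eps W$ satisfies~\eqref{eq:linear} up to order $\eps$, then $W$ is an open descendent potential in genus~$1$.
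\end{theorem}
\begin{proof}
By Theorems~\ref{theorem:formula} and~\ref{theorem:linear}, the series $W':=\frac{1}{2}\log S_{xs}+G$ satisfies~\eqref{eq:TRR1} and~\eqref{eq:transport}. By Lemma~\ref{lemma:WKB}, $W$ satisfies~\eqref{eq:transport} as well. So for $h:=W-W'$ and every time $\sigma$ we have $h_\sigma=H^\sigma_\phi h_x$, while $S_{s\sigma}=H^\sigma_\phi S_{xs}$ by~\eqref{eq:D}. Therefore $h_\sigma=(h_x/S_{xs})\,\d_\sigma S_s$ for all $\sigma$, and
$$
P^\tau h=\frac{h_x}{S_{xs}}\,P^\tau S_s=0
$$
by~\eqref{eq:TRR0}. Hence $W=W'+h$ satisfies~\eqref{eq:TRR1}.
\end{proof}


\begin{thebibliography}{ABLR20}

\bibitem[ABB22]{ABB22} A. Alexandrov, A. Basalaev, A. Buryak, {\it A construction of open descendant potentials in all genera}, arXiv:2202.07312.

\bibitem[ABLR20]{ABLR20} A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi, {\it Semisimple flat F-manifolds in higher genus}, arXiv:2001.05599.

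\bibitem[BB19]{BB19} A. Basalaev, A. Buryak, {\it Open WDVV equations and Virasoro constraints}, arXiv:1901.10393.

\bibitem[BL26]{BL26} A. Basalaev, D. Litvinov, {\it Open higher genera of rational Hurwitz--Frobenius manifold I: construction}, arXiv:2612.28255.

\bibitem[BrB21]{BrB21} O. Brauer, A. Buryak, {\it Open topological recursion relations in genus $1$ and integrable systems}, Journal of High Energy Physics (2021), arXiv:2008.06922. Statement numbers refer to the arXiv version.

\bibitem[Bur16]{Bur16} A. Buryak, {\it Open intersection numbers and the wave function of the KdV hierarchy}, Moscow Mathematical Journal {\bf 16} (2016), no.~1, 27--44.

\bibitem[BCT22]{BCT22} A. Buryak, E. Clader, R. J. Tessler, {\it Open $r$-spin theory III: a prediction for higher genus}, arXiv:2211.16302.

\bibitem[BT17]{BT17} A. Buryak, R. J. Tessler, {\it Matrix models and a proof of the open analog of Witten's conjecture}, Communications in Mathematical Physics {\bf 353} (2017), 1299--1328.

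\bibitem[DW90]{DW90} R. Dijkgraaf, E. Witten, {\it Mean field theory, topological field theory, and multi-matrix models}, Nuclear Physics B {\bf 342} (1990), 486--522.

\bibitem[Liu02]{Liu02} X. Liu, {\it Quantum product on the big phase space and the Virasoro conjecture}, Advances in Mathematics {\bf 169} (2002), 313--375, arXiv:math/0104030.

\bibitem[PST14]{PST14} R. Pandharipande, J. P. Solomon, R. J. Tessler, {\it Intersection theory on moduli of disks, open KdV and Virasoro}, arXiv:1409.2191.

\bibitem[VV28]{VV28} J. H. Van Vleck, {\it The correspondence principle in the statistical interpretation of quantum mechanics}, Proceedings of the National Academy of Sciences of the USA {\bf 14} (1928), 178--188.

\end{thebibliography}

\end{document}
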